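# Complexity change under finite conformal transformations in AdS₃/CFT₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** The change $\Delta\mathcal C$ of volume complexity under a conformal transformation of the vacuum is known in perturbation theory. We derive bounds that hold at all times for smooth transformations of any size. In terms of the chiral energies $E_\pm$ and a Fubini–Study circuit length $\mathcal D$, they read $4\pi\mathcal D^2\le\Delta\mathcal C\le2\pi(\sqrt{E_+}+\sqrt{E_-})^2$ and $|d\mathcal C/dt|\le16\pi\sqrt{E_+E_-}$. All three constants are optimal. In particular, we determine the largest complexity change and the fastest growth possible at each total energy. The rate bound is a Lloyd bound that needs no spatial symmetry, and it extends to black holes of pure three-dimensional gravity.

## 1 Introduction

Imagine a quantum computer that stores the ground state of a two-dimensional CFT and is asked to produce
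$$|\psi\rangle=U(G_+)U(G_-)|0\rangle,\tag{1.1}$$
where $U(G_\pm)$ implement conformal transformations of the two light-cone coordinates. Its user will want to know how expensive this is, and how quickly the expense can change as the target state evolves. Nielsen's approach [1] measures the expense by the length of the shortest circuit. In holography, the *volume proposal* [2] measures it by
$$\mathcal C=\mathcal V/G_N,\tag{1.2}$$
where $\mathcal V$ is the volume of the maximal bulk slice and the AdS radius is one.

Flory and Miekley [3] computed the change $\Delta\mathcal V$ relative to the vacuum to second order in a small transformation, and found it to be finite and non-negative. Their result was matched to a field-theory distance in [4], and Virasoro circuits were developed in [5]. In [6] the comparison with the squared Fubini–Study distance was carried to fourth order, where the two quantities cease to agree. The action proposal and subregions were treated perturbatively in [7].

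Less is known about finite transformations. The same surfaces describe Wilson loops, where integrability gives area formulas and special solutions [8]. The boundary curves with finite $\Delta\mathcal V$ were recently identified as the Weil–Petersson class [9], and related work on harmonic maps appeared in [10]. For time dependence, the central conjecture is *Lloyd's bound* [11], by which the energy limits $|d\mathcal C/dt|$. Engelhardt and Folkestad [12] proved a version of it for spherically symmetric spacetimes in more than three bulk dimensions. The states (1.1) have no such symmetry in general.

Our aim is to control $\Delta\mathcal C$ by field-theory quantities without any expansion. For the CFT on the unit circle we will show that
$$4\pi\,\mathcal D^2\ \le\ \Delta\mathcal C\ \le\ 2\pi\left(\sqrt{E_+}+\sqrt{E_-}\right)^2,\qquad\left|\frac{d\mathcal C}{dt}\right|\ \le\ 16\pi\sqrt{E_+E_-}.\tag{1.3}$$
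Here $E_\pm$ are the energies of the two chiralities above the vacuum. The distance $\mathcal D$ is the infimum of the Fubini–Study lengths of Virasoro circuits that turn one chiral half of the state into the mirror image of the other. If only one chirality is transformed, it is the circuit distance from the vacuum.

To our knowledge these bounds are new. The first has an analogue for closed surfaces, which follows from a convexity theorem of Bonsante, Mondello and Schlenker [13]. Our proof of it is different and constructs a circuit.

Section 2 collects the geometry and the known results that we use. Section 3 proves the two energy bounds. Section 4 gives states that saturate them and treats black holes. Section 5 proves the lower bound, and section 6 concludes. Two calculations are deferred to appendix A.

## 2 Gravity setup

Let $x^\pm=t\pm x$ with $x\sim x+2\pi$, and let $c=3/(2G_N)$. The $G_\pm$ are arbitrary smooth orientation-preserving circle diffeomorphisms. At time $t$ the state is described by
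$$f_+(x)=G_+(t+x),\qquad f_-(x)=-G_-(t-x).\tag{2.1}$$
With $\{\cdot,x\}$ denoting the Schwarzian derivative, define
$$\mathcal T[f]=-\frac12\left\{\tan\frac f2,x\right\},\qquad\mathcal S[f]=\oint\left(\mathcal T[f]+\frac14\right)dx.\tag{2.2}$$
We abbreviate $\mathcal T_\pm=\mathcal T[f_\pm]$ and $\mathcal S_\pm=\mathcal S[f_\pm]$. Then $\mathcal T_\pm=8\pi G_NT_{\pm\pm}$ and $\mathcal S_\pm=8\pi G_NE_\pm$.

The dual Bañados geometry [14] is global AdS₃. Near the boundary it reads
$$ds^2=\frac{dz^2-dx^+dx^-}{z^2}+\mathcal T_+(dx^+)^2+\mathcal T_-(dx^-)^2+O(z^2),\tag{2.3}$$
with cutoff $z=\epsilon$. In the untransformed light-cone coordinates, the boundary time slice is the spacelike curve $\Gamma$ parametrised by $(f_+(x),-f_-(x))$.

Let $w$ be a conformal coordinate on a maximal slice $\Sigma$. Write its metric as $\gamma=e^{2\varphi}|dw|^2$ and its extrinsic curvature as $K=\mathrm{Re}(q\,dw^2)$. The Codazzi equation makes $q$ holomorphic, and the Gauss equation is
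$$\nabla^2\varphi=H-L,\qquad H=e^{2\varphi},\qquad L=|q|^2e^{-2\varphi},\tag{2.4}$$
with $\nabla^2$ the flat Laplacian. The principal curvatures are $\pm\kappa$, where $\kappa^2=L/H$, and the intrinsic curvature is $\kappa^2-1$.

We use the following known results, in which $(\mathbb H^2,h)$ is the hyperbolic plane.

* **(i) Maximal slices** [15]. The curve $\Gamma$ bounds a unique complete maximal slice $\Sigma$. It is a disc and an entire spacelike graph, so every timelike geodesic meets it exactly once.

* **(ii) Harmonic maps** [16, 17]. If $q\,dw^2$ is holomorphic on the disc and smooth on its closure, then (2.4) has a unique solution with $H|dw|^2$ complete. It obeys $L<H$, and
$$h[q]=(H+L)|dw|^2+2\,\mathrm{Re}(q\,dw^2)\tag{2.5}$$
is a complete hyperbolic metric. Thus $h[q]=\Phi^*h$ for a diffeomorphism $\Phi$ onto $\mathbb H^2$. This map is harmonic, with $H=|\partial\Phi|_h^2$ and $L=|\bar\partial\Phi|_h^2$. Every smooth orientation-preserving circle diffeomorphism is the boundary value of such a map, called its *harmonic extension*.

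* **(iii) Gauss maps** [15, 18]. AdS₃ is the universal cover of the group of orientation-preserving isometries of $\mathbb H^2$. Its timelike geodesics are the sets $\{X:XP_-=P_+\}$ with $P_\pm\in\mathbb H^2$. The normal geodesics of $\Sigma$ therefore define two maps $N_\pm:\Sigma\to\mathbb H^2$. They satisfy $N_\pm^*h=h[\mp iq]$ and have boundary values $f_\pm$. Every $q$ in (ii) arises from a maximal slice.

As is customary in holography, we take these solutions to be smooth up to the conformal boundary, after removing the leading singularity of $\varphi$, and to depend smoothly on parameters. This is what the regularity theory of such equations [17, 19] gives when no logarithms occur. We do not reprove that theory, but appendix A.1 checks that there are no logarithms.

That appendix also proves a formula that we will use repeatedly. Suppose that an orientation-preserving map $\Phi$ has boundary value $f$ at $z=0$. Then
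$$\Phi^*h=\frac{dx^2+dz^2}{z^2}+m_{ij}(x)\,dx^idx^j+O(z)\quad\Longrightarrow\quad\mathcal T[f]=\frac12m_{xx}+\frac14m_{zz}.\tag{2.6}$$
Under the same hypothesis, $f$ determines $\Phi$ up to $O(z^3)$.

## 3 Complexity = Volume

### 3.1 The volume and its time derivative

In the metric (2.3), write the slice as $t=t_0+\tau(x,z)$. The leading part of the maximal surface equation is $z\tau_{zz}-2\tau_z=0$, so
$$\tau=\tfrac13\,p(x)z^3+O(z^4),\tag{3.1}$$
where $p$ is fixed by the global problem. The induced metric is
$$\gamma=\frac{dx^2+dz^2}{z^2}+(\mathcal T_++\mathcal T_-)\,dx^2+O(z^2).\tag{3.2}$$
At $z=0$ the tilt (3.1) contributes $K_{zz}=-K_{xx}=p$, and the shift $g_{tx}=\mathcal T_+-\mathcal T_-$ contributes $K_{xz}=-g_{tx}$. Hence
$$q\,dw^2=\big(-p+i(\mathcal T_+-\mathcal T_-)\big)(dx+i\,dz)^2+O(z).\tag{3.3}$$

By (3.2), the cutoff curve has total geodesic curvature $2\pi/\epsilon+O(\epsilon)$. The Gauss–Bonnet theorem then gives $\mathcal V=2\pi/\epsilon-2\pi+\int\kappa^2dA+O(\epsilon)$. Subtracting the vacuum, we obtain the familiar formula [8, 9, 20]
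$$\Delta\mathcal V=\int_\Sigma\kappa^2\,dA=\int L\,d^2w.\tag{3.4}$$

Since the slice is extremal, varying $t_0$ produces only a boundary term. The momentum conjugate to $\tau$ is $-\tau_z/z^2$, up to terms that vanish at $z=0$. Therefore
$$\dot{\mathcal V}=\oint p\,dx.\tag{3.5}$$
Neither $\kappa$ nor $p$ is known explicitly for general $G_\pm$. We will bound (3.4) and (3.5) without computing them.

### 3.2 An inequality for one chirality

Let $f$ be a circle diffeomorphism, and let $(\varphi,q)$ be the data of its harmonic extension. We compare $\mathcal S[f]$ with
$$\mathcal L[f]=\int L\,dx\,dy.\tag{3.6}$$
Here $w=x+iy$ with $y>0$, and $\zeta=e^{iw}$ is the disc coordinate. Regularity at $\zeta=0$ means that $\varphi+y$ is smooth there, and that $q=\zeta^2\hat q(\zeta)$ with $\hat q$ holomorphic. Near the boundary $H=y^{-2}+H_2(x)+O(y)$, so (2.6) gives
$$\mathcal T[f]=\tfrac34H_2+\tfrac12\,\mathrm{Re}\,q\big|_{y=0}.\tag{3.7}$$

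We first derive a Pohozaev-type identity. Let $I(y)=\oint(H+L+\varphi_x^2-\varphi_y^2)\,dx$. Equation (2.4) and an integration by parts in $x$ give
$$I'(y)=\oint e^{-2\varphi}\,\partial_y|q|^2\,dx.\tag{3.8}$$
At the centre, $I(\infty)=-2\pi$. At the boundary, $\varphi_y^2=y^{-2}-2H_2+O(y)$, so $I(0)=3\oint H_2\,dx$. This equals $4\mathcal S[f]-2\pi$ by (3.7), because $\oint q\,dx=0$. Integrating (3.8) with $|q|^2=e^{-4y}|\hat q|^2$, we find
$$4\big(\mathcal S[f]-\mathcal L[f]\big)=R,\qquad R\equiv-\int e^{-2\varphi-4y}\,\partial_y|\hat q|^2\,dx\,dy.\tag{3.9}$$

The integrand of $R$ has no definite sign. We show that $R\ge0$ by an averaging argument modelled on Kiselman's minimum principle [21].

Let $\Lambda$ be the operator that multiplies $e^{inx}$ by $|n|$. Then $P_\delta=e^{-\delta\Lambda}$ is convolution in $x$ with the Poisson kernel, which is a probability density. Since $\log|\hat q|$ is subharmonic,
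$$\log|\hat q|(x,y+\delta)\le\big(P_\delta\log|\hat q|\big)(x,y).$$
Together with Jensen's inequality, this gives
$$e^{-2P_\delta\varphi-4y}\,|\hat q(x,y+\delta)|^2\ \le\ e^{P_\delta\log L}\ \le\ P_\delta L.\tag{3.10}$$
The integral of the right-hand side is $\mathcal L[f]$ for every $\delta\ge0$, and equality holds at $\delta=0$. The integral of the left-hand side therefore has non-positive derivative at $\delta=0$. This says
$$R\ \ge\ 2\int L\,\Lambda\varphi\,dx\,dy=2\int\left(e^{2\varphi}\Lambda\varphi+\nabla\varphi\cdot\Lambda\nabla\varphi\right)dx\,dy.\tag{3.11}$$
In the last step we inserted $L=e^{2\varphi}-\nabla^2\varphi$ and integrated by parts. The integrals converge and there are no boundary terms, because $\Lambda\varphi$ is $O(y^2)$ at the boundary and $O(e^{-y})$ at the centre.

Both terms on the right are non-negative, as one sees from
$$\oint u\,\Lambda v\,dx=\frac1{8\pi}\oint\!\!\oint\frac{\big(u(x)-u(x')\big)\big(v(x)-v(x')\big)}{\sin^2\frac{x-x'}2}\,dx\,dx'$$
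and the monotonicity of the exponential. We conclude that
$$\mathcal L[f]\le\mathcal S[f].\tag{3.12}$$
This strengthens the classical statement [22] that $\mathcal S[f]\ge0$, with equality only for Möbius transformations.

### 3.3 The upper bound

Let $\Phi_\pm$ be the harmonic extensions of $f_\pm$, with densities $H_\pm$ and $L_\pm$. They generally differ from $N_\pm$, because the uniformising coordinate of $\Sigma$ need not restrict to $x$ on the boundary. By (iii), they define a family of timelike geodesics labelled by $w$. We bound the area of $\Sigma$ by the largest cross-section of this family. The idea is related to the energy-minimising property of [23] and to the Lorentzian flows of [24].

We first arrange exact matching at the boundary. Identify collars of the disc and of $\Sigma$ through $(x,y)=(x,z)$. Both $\Phi_\pm$ and $N_\pm$ satisfy the hypothesis of (2.6) with boundary values $f_\pm$, so they differ by $O(y^3)$.

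Using a cutoff function of $y/\delta$, modify $\Phi_\pm$ for $y<2\delta$ so that $\Phi_\pm=N_\pm$ for $y<\delta$. In this strip $\bar\partial\Phi_\pm=O(y^2)$ uniformly in $\delta$. Hence $L_\pm=O(y^2)$ and $L_\pm<H_\pm$ there, and $\int L_\pm$ changes only by $O(\delta^3)$.

Let $X(w)$ be the point where the geodesic $(\Phi_+(w),\Phi_-(w))$ meets $\Sigma$. The map $X$ is smooth by transversality, and it is the identity for $y<\delta$. Choose isometries $g_-(w)$ that take the origin of $\mathbb H^2$ to $\Phi_-(w)$. Then $g_+=Xg_-$ takes the origin to $\Phi_+(w)$. In $SU(1,1)$ notation,
$$g_\pm^{-1}dg_\pm=\frac12\begin{pmatrix}i\omega_\pm&e_\pm\\ \bar e_\pm&-i\omega_\pm\end{pmatrix},\qquad e_\pm=a_\pm dw+b_\pm d\bar w,\tag{3.13}$$
with $\omega_\pm$ real, $|a_\pm|^2=H_\pm$ and $|b_\pm|^2=L_\pm$. The AdS metric is $-\det(X^{-1}dX)$ and $X=g_+g_-^{-1}$, so
$$0\le X^*\gamma=\tfrac14|e_+-e_-|^2-\tfrac14(\omega_+-\omega_-)^2\le\tfrac14|e_+-e_-|^2.\tag{3.14}$$
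Let $j_\pm=H_\pm-L_\pm>0$ be the Jacobians of $\Phi_\pm$. By (3.14), the area density of $X^*\gamma$ is at most
$$\begin{aligned}\tfrac14\Big||a_+-a_-|^2-|b_+-b_-|^2\Big|&\le\tfrac14\Big(j_++j_-+2\sqrt{H_+H_-}+2\sqrt{L_+L_-}\Big)\\&\le\tfrac12(j_++j_-)+\tfrac14\Big(\sqrt{L_+}+\sqrt{L_-}\Big)^2.\end{aligned}\tag{3.15}$$

Now integrate over $y>\epsilon$, with $\epsilon<\delta$. By Stokes' theorem, the integral of a pulled-back area form depends only on the map at $y=\epsilon$. The signed area of $X$ is therefore $\int_{z>\epsilon}dA$. Likewise each $j_\pm$ integrates to the area in the metric $h[\mp iq]$, which is $\int_{z>\epsilon}(1-\kappa^2)\,dA$. The divergent parts cancel, leaving
$$\int_{z>\epsilon}\kappa^2\,dA\le\frac14\int\Big(\sqrt{L_+}+\sqrt{L_-}\Big)^2dx\,dy.\tag{3.16}$$
We send $\epsilon\to0$ and then $\delta\to0$. Minkowski's inequality and (3.12) give
$$\Delta\mathcal V\le\tfrac14\Big(\sqrt{\mathcal L[f_+]}+\sqrt{\mathcal L[f_-]}\Big)^2\le\tfrac14\Big(\sqrt{\mathcal S_+}+\sqrt{\mathcal S_-}\Big)^2.$$
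With $E=E_++E_-$ and $J=E_+-E_-$, this is
$$\boxed{\ \Delta\mathcal C\le2\pi\left(\sqrt{E_+}+\sqrt{E_-}\right)^2=2\pi\left(E+\sqrt{E^2-J^2}\right).\ }\tag{3.17}$$

### 3.4 The growth rate

We return to the data $(\varphi,q)$ of $\Sigma$. Equation (2.4) is invariant under $q\to e^{-i\alpha}q$, so each $h[e^{-i\alpha}q]$ is a complete hyperbolic metric on $\Sigma$. Let $f_\alpha(x)$ be the boundary value of its isometry onto $\mathbb H^2$. This family, and the form of its Schwarzian derivatives, are known from the spectral parameter of [8]. It is also the landslide flow of [13]. What we add is that its energies contain $\dot{\mathcal V}$.

Let $Q=e^{-i\alpha}\big(-p+i(\mathcal T_+-\mathcal T_-)\big)$. By (3.2) and (3.3), the metric $h[e^{-i\alpha}q]$ has
$$m_{xx}=\mathcal T_++\mathcal T_-+2\,\mathrm{Re}\,Q,\qquad m_{zz}=-2\,\mathrm{Re}\,Q.$$
Formula (2.6) then gives
$$2\mathcal T[f_\alpha]=\mathcal T_++\mathcal T_-+(\mathcal T_+-\mathcal T_-)\sin\alpha-p\cos\alpha.\tag{3.18}$$
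At $\alpha=\pm\pi/2$ we recover $\mathcal T_\pm$, in agreement with (iii). Integrating and using (3.5), we obtain the exact identity
$$2\mathcal S[f_\alpha]=8\pi G_N\,(E+J\sin\alpha)-\dot{\mathcal V}\cos\alpha.\tag{3.19}$$
The left-hand side is non-negative for every $\alpha$. Minimising over $\alpha$ gives
$$\boxed{\ \left|\frac{d\mathcal C}{dt}\right|\le8\pi\sqrt{E^2-J^2}=16\pi\sqrt{E_+E_-},\ }\tag{3.20}$$
with equality exactly when some $f_\alpha$ is a Möbius transformation.

Two observations follow. First, a quarter turn of the phase of $q$ exchanges the growth rate with the angular momentum. Lloyd's bound for one state is thus the inequality $|J|\le E$ for another. Secondly, (3.20) forces the complexity to be constant when only one chirality is excited, as was noted in [3].

## 4 Examples

### Example 1: the most complex states at given energy

Take $q=is\,e^{inw}$ with $s\ge0$ and an integer $n\ge2$, and use $x=\mathrm{Re}\,w$ as the physical boundary coordinate. The corresponding surfaces in Euclidean AdS₃ were related to the Mathieu equation in [25], and we use the same device.

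By uniqueness, $\varphi$ depends only on $y$. The Gauss maps are now the harmonic extensions of $f_\pm$, so $\Delta\mathcal V=\mathcal L[f_\pm]$. Equation (3.7) becomes
$$\mathcal T_\pm=\tfrac34H_2\pm\tfrac s2\cos nx,\tag{4.1}$$
with constant $H_2$. In (3.9) we have $R=2(n-2)\mathcal L[f_\pm]$. Hence $\mathcal S_\pm=n\,\Delta\mathcal V/2$, that is,
$$\Delta\mathcal C=\frac{8\pi E}{n}\qquad\text{for every }s.\tag{4.2}$$

To find $H_2$, note that $\psi=(f')^{-1/2}e^{if/2}$ solves $\psi''=\mathcal T[f]\,\psi$. For $f=f_+$ and $\theta=nx/2$, this is Mathieu's equation
$$\psi_{\theta\theta}+(\lambda-2k\cos2\theta)\psi=0,\qquad k=s/n^2,\qquad\lambda=-3H_2/n^2.$$
The phase of $\psi$ advances by $\pi$ when $\theta$ advances by $n\pi$. Thus $\lambda$ is the characteristic value $\lambda_\nu(k)$ with Floquet exponent $\nu=1/n$, and
$$\Delta\mathcal V=\frac\pi n\left[1-n^2\lambda_{1/n}\!\left(\frac s{n^2}\right)\right].\tag{4.3}$$
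The standard expansions of $\lambda_\nu$ [26] give
$$\Delta\mathcal V=\frac{\pi s^2}{2n(n^2-1)}-\frac{\pi(7n^2+5)\,s^4}{32n(n^2-1)^3(4n^2-1)}+O(s^6),\tag{4.4}$$
$$\Delta\mathcal V=\frac{2\pi s}n-2\pi\sqrt s+O(1)\qquad(s\to\infty).\tag{4.5}$$

As a check, one can solve (2.4) directly for $n=2$. With $Y=1-|\zeta|^2$, the leading correction to $\varphi$ is $s^2(Y^2+Y^3)/144$. Then (3.4) gives $\pi s^2/12-11\pi s^4/8640$, in agreement with (4.4).

By (4.2) and (4.5), every $E\ge0$ occurs in this family. For $n=2$ the states saturate (3.17) with $J=0$. *The largest complexity change that a conformal transformation can produce at total energy $E$ is therefore exactly $4\pi E$.*

### Example 2: the fastest growth

Start from Example 1 and fix an angle $\alpha$. Replacing $f_\pm$ by $f_\pm\circ f_\alpha^{-1}$ changes the state, but leaves $\Gamma$ and $\Sigma$ unchanged. Each $f_\beta$ becomes $f_\beta\circ f_\alpha^{-1}$, so the new $f_\alpha$ is the identity. The new state therefore saturates (3.20) at this instant.

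The expression (3.19) now attains its minimum, zero, at the angle $\alpha$. This forces
$$E_\pm=\tfrac12E\,(1\mp\sin\alpha).\tag{4.6}$$
The new energy $E$ depends continuously on $s$ and vanishes at $s=0$. It is unbounded, because $\Delta\mathcal C$ is unchanged and $E\ge\Delta\mathcal C/4\pi$. Hence *(3.20) is attained for every pair $E_+,E_-\ge0$.*

### Example 3: black holes

Consider a smooth vacuum solution with a connected, orientable, conformally compact maximal slice that is not a disc. Let each asymptotic region have the form (2.3). This includes conformally transformed BTZ black holes and multi-boundary wormholes. We advance the time on one boundary, whose mass and angular momentum are given by $M\pm J=\oint\mathcal T_\pm\,dx/(4\pi G_N)$.

Away from the zeros of $q$, equation (2.4) implies $\nabla_\gamma^2\log\kappa=2(\kappa^2-1)$. Since $\kappa\to0$ at infinity, the strong maximum principle gives $\kappa<1$. Each $h[e^{-i\alpha}q]$ is then a complete hyperbolic metric whose ends are funnels.

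In a funnel, the boundary value of the developing map can be written as $F=e^\chi$, with $\chi'>0$ periodic. It follows that
$$-\frac12\oint\{F,x\}\,dx=\frac14\oint\left[(\chi''/\chi')^2+\chi'^2\right]dx>0.\tag{4.7}$$
The derivation of (3.18) was local, so it holds with $\tan(f_\alpha/2)$ replaced by $F$. Integrating it and minimising over $\alpha$, we find
$$\left|\frac{\partial\mathcal C}{\partial t}\right|<8\pi\sqrt{M^2-J^2}.\tag{4.8}$$
The right-hand side is the late-time growth rate of the rotating BTZ black hole [27]. No boundary gravitons or interior topology allow a faster rate at any time.

## 5 Comparison to field theory

Under a change $\delta f=\xi\circ f$, with $\xi(\theta)=\sum_n\xi_ne^{in\theta}$, the squared Fubini–Study displacement of $U(f)|0\rangle$ is the vacuum variance of $\sum_n\xi_nL_n$ [5]. The Virasoro algebra gives
$$ds^2_{\rm FS}=\frac{\|\xi\|^2}{16\pi G_N},\qquad\|\xi\|^2=2\pi\sum_{n\ge2}n(n^2-1)|\xi_n|^2.\tag{5.1}$$
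We define $\mathcal D$ as the infimum of the lengths of paths from $f_-$ to $f_+$ in this metric.

For $G_\pm=\mathrm{id}+\sigma g_\pm$, the known second-order result [3, 4, 6] reads
$$\Delta\mathcal V\simeq4\pi G_N\mathcal D^2\simeq\frac{\sigma^2}4\big\|g_+(t+x)+g_-(t-x)\big\|^2.\tag{5.2}$$
For a large circle the sum becomes the Fourier integral of [3]. We now show that half of this equality survives for finite transformations.

Let $q$ be the differential of $\Sigma$. For $-1\le s\le1$, let $\varphi_s$ and $\Phi_s$ be the solution and the map that (ii) assigns to $-isq$. This is a harmonic map ray in the sense of Wolf [28]. We choose the isometry ambiguity smoothly so that $\Phi_{\pm1}=N_\pm$. The boundary values of $\Phi_s$ then form a circuit from $f_-$ to $f_+$.

Its velocity is the boundary value of the vector field $\xi_s=\dot\Phi_s\circ\Phi_s^{-1}$ on $\mathbb H^2$, where a dot now denotes $\partial_s$. Appendix A.2 proves that
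$$\|\xi\|^2\le\int_{\mathbb H^2}\left(|\bar\partial\xi|^2-\tfrac14(\mathrm{div}\,\xi)^2\right)dA_h\tag{5.3}$$
for every smooth vector field on the closed disc that is tangent to the boundary and has $\bar\partial\xi=0$ there.

Put $A=e^{\varphi_s}$ and $B=s|q|e^{-\varphi_s}$. By (2.5), the principal stretches of $\Phi_s$ are $A\pm B$, along directions that do not depend on $s$. The strain tensor of $\xi_s$, which is half the Lie derivative of $h$, therefore has eigenvalues $\partial_s\log(A\pm B)$. These same eigenvalues are $\frac12\mathrm{div}\,\xi_s\pm|\bar\partial\xi_s|$. They vanish at the boundary, so (5.3) applies, and its integrand is minus their product.

Since $\Phi_s^*dA_h=(A^2-B^2)\,d^2w$, we obtain
$$\|\xi_s\|^2\le\int(\dot B^2-\dot A^2)\,d^2w=\frac d{ds}\int s|q|^2e^{-2\varphi_s}\,d^2w-\int(A^2-B^2)\,\dot\varphi_s^2\,d^2w.\tag{5.4}$$
The subtracted integral is non-negative. By (3.4), the total derivative integrates to $2\Delta\mathcal V$ over $-1\le s\le1$. The Cauchy–Schwarz inequality now gives
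$$16\pi G_N\mathcal D^2\le2\int_{-1}^1\|\xi_s\|^2\,ds\le4\Delta\mathcal V,$$
or
$$\boxed{\ \Delta\mathcal C\ge4\pi\mathcal D^2.\ }\tag{5.5}$$
The constant is optimal by (5.2). Equality requires $\dot\varphi_s\equiv0$, and hence $q=0$. The mismatch found at fourth order in [6] is thus an instance of a strict inequality valid for every slice with $\Delta\mathcal V\ne0$.

No reverse inequality of the same form holds. In Example 1 the circuit runs along the family itself, and (5.4) gives $\|\xi_s\|^2\le\partial_s(\Delta\mathcal V/s)$. By (4.5), $\Delta\mathcal V/s=2\pi/n+O(s^{-1/2})$. The segment from $s$ to $2s$ therefore has length $O(s^{1/4})$, again by Cauchy–Schwarz. Summing over dyadic segments gives $\mathcal D=O(s^{1/4})$, whereas $\Delta\mathcal V$ grows linearly in $s$. The ratio $\Delta\mathcal C/\mathcal D^2$ is unbounded.

## 6 Conclusion and outlook

We have extended the second-order result of [3] to the inequalities (1.3), which hold for smooth conformal transformations of any size. At total energy $E$, the maximal complexity change is $4\pi E$ and the maximal growth rate is $8\pi E$. The complexity change is always at least $4\pi$ times the squared Fubini–Study distance, and it can be larger by an arbitrary factor.

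Several questions remain. For $J\ne0$, the bound (3.17) is attained to leading order in $\sigma$ by the $n=2$ modes, but we have not found the exact maximum at finite energy. We have also not determined which function of $\mathcal D$, if any, bounds the volume from above. Finally, rotating the extrinsic curvature preserves the norm of the momentum constraint. This suggests that (3.20) may persist in the presence of matter obeying the dominant energy condition.

## A Technical details

### A.1 Boundary expansions

To prove (2.6), use a half-plane coordinate on $\mathbb H^2$, in which the boundary value of $\Phi$ is $F=\tan(f/2)$. The hypothesis says that $\Phi$ is conformal in $x+iz$ up to $O(z^2)$. Hence
$$\Phi=F+izF'-\tfrac12z^2F''+z^3\left(\beta F'-\tfrac i6F'''\right)+O(z^4)\tag{A.1}$$
for some complex function $\beta(x)$. Expanding $|d\Phi|^2/(\mathrm{Im}\,\Phi)^2$ gives
$$m_{xx}=-\tfrac23\{F,x\}-2\,\mathrm{Im}\,\beta,\qquad m_{zz}=-\tfrac23\{F,x\}+4\,\mathrm{Im}\,\beta.\tag{A.2}$$
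Eliminating $\beta$ yields (2.6).

In the expansions of section 2, a logarithm can first appear at the larger indicial root. It is absent if a smooth approximate solution exists beyond that order, which is the case for all three equations:

* For the slice the roots are $0$ and $3$. A term $z^3\log z$ would contribute to the mean curvature at order $z^2$, but the surface $t=t_0$ has mean curvature $O(z^3)$.
* For harmonic maps the roots are $0$ and $3$. The formal holomorphic extension of $F$ solves the equation to all orders.
* For (2.4) the roots are $-1$ and $2$. The function $-\log\sinh y$ solves the equation with relative error $O(y^4)$.

### A.2 Proof of (5.3)

Write $h=\rho|d\zeta|^2$ with $\rho=4/(1-|\zeta|^2)^2$, and represent vector fields by their $\zeta$-components. Then $\frac12\mathrm{div}\,\xi=\mathrm{Re}\,D\xi$, where $D\xi=\rho^{-1}\partial(\rho\xi)$.

We first construct the standard divergence-free extension $\xi^0$ of the boundary field. The modes $0,\pm1$ extend as Killing fields. For $n\ge2$, the pair of modes $\pm n$ extends as
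$$i\xi_n\zeta^{n+1}+\tfrac i2\,\bar\xi_n\bar\zeta^{\,n-1}\Big[n(n+1)-2(n^2-1)|\zeta|^2+n(n-1)|\zeta|^4\Big].\tag{A.3}$$
Let $\xi^0$ be the sum of these extensions. Differentiation gives $\mathrm{div}\,\xi^0=0$ and
$$\bar\partial\xi^0=\tfrac i2(1-|\zeta|^2)^2\sum_{n\ge2}n(n^2-1)\,\bar\xi_n\bar\zeta^{\,n-2}.\tag{A.4}$$
Since $\int_0^1(1-u)^2u^{n-2}du=2/[n(n^2-1)]$, it follows that $\int|\bar\partial\xi^0|^2dA_h=\|\xi\|^2$.

Now let $\eta=\xi-\xi^0$. Both $\eta$ and $\bar\partial\eta$ vanish on the boundary, so $\eta=O\big((1-|\zeta|)^2\big)$. This removes all boundary terms below.

By (A.4), $\rho\,\overline{\bar\partial\xi^0}$ is holomorphic. Stokes' theorem then shows that $\bar\partial\xi^0$ is orthogonal to $\bar\partial\eta$. Two integrations by parts, using $\partial\bar\partial\log\rho=\rho/2$, give
$$\int|\bar\partial\eta|^2dA_h=\int\left(|D\eta|^2+\tfrac12\rho|\eta|^2\right)dA_h\ge\frac14\int(\mathrm{div}\,\eta)^2dA_h.\tag{A.5}$$
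Since $\mathrm{div}\,\eta=\mathrm{div}\,\xi$, adding $\|\xi\|^2$ to both sides proves (5.3).
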